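\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\md}[1]{\|#1\|_1}

\title{Tight Lower Bounds for Greedy Routing in Small-World Grids\\ of Any Degree, Without Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study routing in the $D$-dimensional torus of side length $n$ when every node has $k$ random long range contacts. For constant $k$ and an isotropic contact distribution, Dietzfelbinger and Woelfel proved that greedy routing takes $\Omega(\log^2 n)$ expected steps. They left open both growing $k$ and non-isotropic distributions. We treat the two cases together. For every fixed $D$, every $k\ge1$, and arbitrary translation-invariant distributions of $k$ independent contacts, greedy routing between random nodes, with ties broken independently of the target, takes
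\[
\Omega\Bigl(\frac{\log n}{\log(1+k/\log n)}\Bigr)
\]
expected steps. For $k\le\log n$ this is $\Omega(\log^2 n/k)$, and Kleinberg's distribution is optimal up to a constant factor for every $k$. For isotropic contacts and $D\ge2$ we prove the corresponding bound for every source and every decentralized algorithm, allowing arbitrary dependence among the contacts of a node.

The main tool is a \emph{selection game}, in which a player moves a token by accepting some of the random steps offered to her. We show that if she selects steps by boundedly many threshold tests, then $m$ offers let her control only $O(m)$ distance scales.
\end{abstract}

\section{Introduction}

In Kleinberg's small world model~\cite{Kle}, each node of a $D$-dimensional grid or torus is linked to its grid neighbors and to some random \emph{long range contacts}. A message is routed \emph{greedily} if it always moves to a contact of smallest Manhattan distance to the target. When a contact at distance $\rho$ is chosen with probability proportional to $\rho^{-D}$, one contact per node gives routes of expected length $O(\log^2 n)$, where $n$ is the side length. With $k\le\log n$ contacts the bound becomes $O(\log^2 n/k)$. It is natural to ask whether some other distribution gives a better trade-off between degree and routing time.

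Lower bounds for particular distributions appear in \cite{BFKK,Kle,MNW,MN}. For general translation-invariant distributions, the question has been studied mainly for $D=1$. Nearly tight bounds are due to Aspnes, Diamadi, and Shah~\cite{ADS} and to Giakkoupis and Hadzilacos~\cite{GH}. Dietzfelbinger, Rowe, Wegener, and Woelfel~\cite{DRWW} obtained $\Omega(\log^2 n)$ for one contact on the line. Dietzfelbinger and Woelfel~\cite{DW09} proved $\Omega(\log^2 n/k)$ on the ring, which is tight for $k=O(\log n)$. For larger degrees, counting reachable nodes gives $\Omega(\log n/\log k)$~\cite{ADS}.

The work closest to ours is that of Dietzfelbinger and Woelfel~\cite{DW} on $D\ge2$. They assume that the distribution is \emph{isotropic}, which means that the probability of a link depends only on its length. For constant $k$ they show that greedy routing over distance $d$ takes $\Omega(\log^2 d)$ expected steps. They ask whether $\log^2 n/k$ is optimal for growing $k$, and they suggest that the worst pair of nodes might remain hard without isotropy.

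\subsection{Results}

For $n\ge2$ and $k\ge1$ let
\[
F(n,k)=1+\frac{\log n}{\log(1+k/\log n)} .
\]
This is $\Theta(\log^2 n/k)$ for $k\le\log n$.

Our main result, Theorem~\ref{thm:greedy}, gives the lower bound $\Omega(F(n,k))$ for greedy routing in every fixed dimension and for every degree, without isotropy. The links of a node are independent, but each may have its own distribution. More generally, they may come in independent bundles of bounded size. The source is random, as it has to be when a link may point from a given source straight to the target. It suffices that the source is uniform on any axis-parallel segment of $n$ nodes. Ties may be broken by any fixed order or at random.

Kleinberg's distribution achieves $O(F(n,k))$. So the optimal expected greedy routing time on the torus with $k$ independent contacts is $\Theta(F(n,k))$, both for a random pair and for the worst pair. For example, logarithmic degree forces logarithmic routing time.

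For isotropic links and $D\ge2$, Theorem~\ref{thm:iso} gives $\Omega(F(d,k))$ for \emph{every} pair at distance $d$. It applies to every decentralized algorithm, and the links of a node may depend on each other arbitrarily. The routing theorem of~\cite{DW} is the case of greedy routing with $k=1$.

The appendix shows that Theorem~\ref{thm:greedy} becomes false if either the restriction on ties or the bound on the bundle size is dropped.

\subsection{The Lower Bound Technique}

Without isotropy, the distance to the target is a poor measure of progress. Long links can cancel each other very precisely, and one coordinate can decide which links are used in another. We instead track the sources for which the algorithm has so far made the same choices, an idea used for $D=1$ in~\cite{ADS,DRWW}. To separate two nearby sources, the algorithm has to steer the message close to a point where two links are tied.

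As in~\cite{DW}, we isolate the difficulty in a one-player game, although the game and its analysis are different. We represent the steps by vectors in a Euclidean space, chosen by maximizing a determinant so that no direction is favored. This step is inspired by Forster's radial isotropic position~\cite{For} and by the canonical filtration of a lattice~\cite{Gra}. In this space the token can move far in a prescribed direction only if the same short vectors remain acceptable for a long time. Accepting them creates high-dimensional noise, and we show that threshold tests cannot remove it.

Section~\ref{sec:game} analyzes the game, Section~\ref{sec:routing} applies it to greedy routing, and Section~\ref{sec:iso} treats isotropic links. Logarithms are to base $2$. We write $|\cdot|$ for a Euclidean norm and $\md{\cdot}$ for the Manhattan norm.

\section{The Selection Game}\label{sec:game}

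The game is specified by a measure space $(\Omega,\nu)$ of \emph{offers}, of finite total mass $m$. An offer $\omega$ has a real \emph{value} $\val(\omega)$ and $r$ real \emph{features}. Only finitely many values occur. A \emph{box} is a set of offers obtained by restricting each feature to an interval, possibly empty or unbounded. A \emph{rule} is a function $p(\omega)=\Pr(\omega\in A)$, where $A$ is a random box.

A token moves on $\R$ during the time interval $[0,1]$. At each time $t$ the player holds a rule $p_t$, which may depend on the past and on private randomness. Offers are accepted at rate $p_t(\omega)\,\nu(d\omega)$, and the value of an accepted offer is added to the position $X_t$ of the token. A point $x$ is \emph{$(i,\delta)$-winning} if some strategy started at $x$ makes the token visit $[-2^i,2^i]$ with probability more than $\delta$.

\subsection{The main theorem}

\begin{theorem}\label{thm:game}
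For all $r\ge1$, $\delta>0$, and $\Lambda\ge12$ there is a constant $C$ with the following property. In every selection game with $r$ features and mass $m$, for all but at most $Cm$ integers $i\ge0$, any two $(i,\delta)$-winning points within distance $\Lambda2^i$ of each other are within distance $120\cdot2^i$.
\end{theorem}

A \emph{model} consists of a Euclidean space of some dimension $d+1$, a lattice $K$ of rank $d$ in it, and a vector $e$ outside the span of $K$. We require that $K$ be generated by vectors within distance $1$ of the line $\R e$. For $x\in\R$ put
\[
\|x\|=\operatorname{dist}(xe,K).
\]
This function is symmetric and subadditive. Suppose all nonzero vectors of $K$ are longer than $12$. If $\|x\|<6$, then $xe+K$ contains exactly one vector $\hat x$ of length less than $6$. We let $a=a(\omega)$ be this vector for $x=\val(\omega)$, and put $a(\omega)=0$ if $\|\val(\omega)\|\ge6$. Integrals involving negative powers of $|a|$ are taken over $\{a\ne0\}$.

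\begin{lemma}\label{lem:model}
For all $\gamma,\varepsilon\in(0,1]$ and $\Lambda\ge12$ there is a constant $C$ such that, for all but at most $Cm$ integers $i\ge0$, some model satisfies:
\begin{itemize}
\item[(G1)] $1/20<2^i|e|\le1/10$;
\item[(G2)] all nonzero vectors of $K$ are longer than $\Lambda$;
\item[(G3)] $\nu\{\omega:\|x+\val(\omega)\|\le1\}\le\varepsilon$ whenever $\|x\|\ge3$;
\item[(G4)] $\int\ip av^2|a|^{\gamma-2}\,d\nu\le\varepsilon|v|^2$ for all vectors $v$.
\end{itemize}
\end{lemma}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\gamma=1/(8000r)$. There is $\varepsilon=\varepsilon(r,\delta)>0$ such that, in any model with (G1)--(G4), all $(i,\delta)$-winning points $x$ satisfy $\|x\|<3$.
\end{lemma}

These lemmas imply Theorem~\ref{thm:game}. Let $x,y$ be winning and $|x-y|\le\Lambda2^i$. The lattice vector $(x-y)e-\hat x+\hat y$ is shorter than $\Lambda/10+6\le\Lambda$, so it is zero. Thus $|x-y|\,|e|<6$, and (G1) gives the assertion.

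\subsection{Finding a model}

We prove Lemma~\ref{lem:model}. Let $\vol$ be the covolume of $K+\Z e$. The projection of $K$ to $e^\perp$ contains $d$ independent vectors of length at most $1$, so $\vol\le|e|$ by Hadamard's inequality. For a large constant $C_0$, give each model the score
\[
\Psi=\log\vol-d\log(2\Lambda)-C_0\int\min\{\|\val(\omega)\|,6\}^\gamma\,d\nu .
\]
Each of the following operations produces a model and increases neither $|e|$ nor any $\|x\|$.
\begin{itemize}
\item \emph{Project} orthogonally along a shortest nonzero $v\in K$. This lowers $d$ by $1$ and divides $\vol$ by $|v|$.
\item \emph{Extend} by $x\in\R$: add a new orthogonal unit vector $f$ to the space, and add $xe+f/2$ to the generators of $K$. This raises $d$ by $1$, halves $\vol$, and makes $\|x\|\le1/2$.
\item \emph{Squeeze} along a unit vector $v$: apply the linear map that halves $v$ and fixes $v^\perp$. This halves $\vol$.
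\end{itemize}

Let $\Psi_i$ be the supremum of $\Psi$ over models with $2^i|e|\le1/10$. The bound $\vol\le|e|$ and the models with $d=0$ show that $\Psi_i+i+\log10\in[-6C_0m,0]$. Squeezing along $e$ shows that this quantity is nondecreasing in $i$. Hence $\Psi_{i+1}\le\Psi_i-1/2$ for all but at most $12C_0m$ values of $i$.

For such an $i$, choose a model with $2^i|e|\le1/10$ and $\Psi>\Psi_i-1/2$. Since $\Psi>\Psi_{i+1}$, it satisfies (G1). No operation can raise its score by $1/2$. Projecting along a vector of length at most $\Lambda$ would raise it by at least $1$, so (G2) holds.

Let $\|x\|\ge3$, and let $\mu$ be the mass in (G3). The offers counted there have $\|\val\|\ge2$, and after extending by $x$ they have $\|\val\|\le3/2$. Therefore
\[
C_0\bigl(2^\gamma-(3/2)^\gamma\bigr)\mu\le3/2+\log(2\Lambda).
\]
Finally, after squeezing along $v$, an offer with $a\ne0$ has $\|\val\|^2\le|a|^2-\frac34\ip av^2$. Concavity of $t\mapsto t^{\gamma/2}$ gives
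\[
C_0\,\frac{3\gamma}8\int\ip av^2|a|^{\gamma-2}\,d\nu\le\frac32 .
\]
So (G3) and (G4) hold if $C_0$ is large enough.\qed

\subsection{Proof of the Main Lemma}

For the rest of Section~\ref{sec:game}, constants in $O(\cdot)$ depend only on $r$. For a predictable $H_t(\omega)$, its \emph{compensated sum} is the sum of $H$ over the accepted offers minus $\iint p_tH_t\,d\nu\,dt$. This is a martingale with second moment $\E\iint p_t|H_t|^2\,d\nu\,dt$. By Doob's inequality, the second moment of its maximal norm is at most four times as large. Processes inside $H_t$ are evaluated just before the jump.

Call $\{x:\|x\|<3\}$ the \emph{zone}. By (G2), a jump from the zone to the zone changes $\hat X_t$ by $a(\omega)$. Fix a strategy and a starting point outside the zone. If the player wins, let $t_1$ be the first time with $|X_t|\le2^i$, and let $t_0\le t_1$ be the last time up to $t_1$ at which the token enters the zone. Then $\hat X_{t_1}=X_{t_1}e$ has length at most $1/10$. By (G3), the probability of winning with $|\hat X_{t_0}|\le1$ is at most $\varepsilon$.

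We group the offers by length. Put
\[
w_j=100^{40^j},\qquad \eta_0=6,\qquad \eta_j=w_j^{-200r}\ \ (j\ge1),\qquad
\Omega_j=\{\eta_{j+1}<|a|\le\eta_j\}.
\]
Since $\eta_{j+1}^{-\gamma}=w_j$, property (G4) yields
\begin{equation}\label{eq:frame}
\int_{|a|\le\eta}\ip av^2d\nu\le\varepsilon\eta^{2-\gamma}|v|^2,
\qquad
\int_{|a|>\eta_{j+1}}\frac{\ip av^2}{|a|^2}\,d\nu\le\varepsilon w_j|v|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, every function $f$ supported on $\{|a|>\eta_{j+1}\}$ satisfies
\begin{equation}\label{eq:mean}
\Bigl|\int fa\,d\nu\Bigr|^2\le\varepsilon w_j\int f^2|a|^2\,d\nu .
\end{equation}
The \emph{drift} and the \emph{noise} of class $j$ at time $t$ are
\[
b_{j,t}=\int_{\Omega_j}p_t\,a\,d\nu,\qquad n_{j,t}=\int_{\Omega_j}p_t|a|^2\,d\nu .
\]
We have $|b_{j,t}|^2\le\varepsilon w_jn_{j,t}$. Class $j$ is \emph{light} at time $t$ if $n_{j,t}\le w_j^2$, and \emph{heavy} otherwise. For a heavy class,
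\begin{equation}\label{eq:heavy}
|b_{j,t}|\le n_{j,t}/\sqrt{w_j}.
\end{equation}
Let $p_{j,t}=p_t1_{\Omega_j}$ if class $j$ is light, and $p_{j,t}=0$ otherwise. Define
\[
P_j(s,t)=\int_s^t\!\!\int p_{j,u}\,a\,d\nu\,du,\qquad
V_j(s,t)=\int\Bigl(\int_s^tp_{j,u}\,du\Bigr)^2|a|^2\,d\nu .
\]
The interval $[s,t]$ is \emph{$j$-quiet} if $\varepsilon V_j(s,t)\le w_j^{-3}$. This property passes to subintervals, and by~\eqref{eq:mean} it implies $|P_j(s,t)|\le1/w_j$. As $V_j\le w_j^2$, all intervals are $j$-quiet when $w_j^5\le1/\varepsilon$. We assume $\varepsilon\le w_0^{-5}$ and distinguish two ways of winning.

\medskip\noindent\emph{Case 1: $[t_0,t_1]$ is $j$-quiet for all $j$, and $|\hat X_{t_0}|>1$.}
While the token is in the zone, let $Y_t=\hat X_t-\sum_jP_j(s,t)$, where $s$ is the latest time of entry. Put $c_{j,t}=8|b_{j,t}|/n_{j,t}$ for heavy classes and $c_{j,t}=0$ for light ones. By~\eqref{eq:heavy}, $c_{j,t}\le1$. Let $M$ be the compensated sum of
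\[
2\ip{Y}{a}+c_{j,t}|a|^2\qquad(\omega\in\Omega_j),
\]
taken over all times at which the token is in the zone and $|Y|\le4$. By~\eqref{eq:frame} and $c_{j,t}^2n_{j,t}\le64\varepsilon w_j$,
\[
\E M_1^2=O\Bigl(\varepsilon+\varepsilon\sum_jw_j\eta_j^2\Bigr)=O(\varepsilon).
\]
In Case~1 we have $|Y_t|\le4$ throughout $[t_0,t_1]$. A jump changes $|Y|^2$ by $2\ip Ya+|a|^2$, and the drift of the light classes has been subtracted. Hence
\[
|Y_{t_1}|^2-|Y_{t_0}|^2\ge M_{t_1}-M_{t_0}
+\int_{t_0}^{t_1}\sum_{j\text{ heavy}}\bigl(2\ip{Y_t}{b_{j,t}}+8|b_{j,t}|\bigr)dt
\ge M_{t_1}-M_{t_0}.
\]
The left side is at most $0.12^2-1$. So $\sup_t|M_t|>0.4$, and Case~1 has probability $O(\varepsilon)$.

\medskip\noindent\emph{Case 2: $[t_0,t_1]$ is not $j$-quiet for some $j$.}
Only finitely many classes are nonempty, so there is a largest such $j$. It satisfies $w_j^5>1/\varepsilon$, and in particular $j\ge1$. Put
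\[
Q_j(s,t)=\int_s^t\!\!\int p_{j,s}\,p_u\,|a|^2\,d\nu\,du\le w_j^2 .
\]
Expanding the square in $V_j$ gives $w_j^{-3}<V_j(t_0,t_1)\le2\int_{t_0}^{t_1}Q_j(s,t_1)\,ds$. Thus the set of $s\in[t_0,t_1]$ with $Q_j(s,t_1)\ge w_j^{-4}$ has measure at least $w_j^{-6}$. In the next subsection we prove the following.

\begin{lemma}\label{lem:noise}
Fix $j\ge1$ and $s\in[0,1]$. Let $\mathcal B$ be the event that the player wins, $s\in[t_0,t_1]$, the interval $[s,t_1]$ is $j'$-quiet for all $j'>j$, and $Q_j(s,t_1)\ge w_j^{-4}$. Then $\Pr(\mathcal B)=O(w_j^{-7})$.
\end{lemma}

Integrating over $s$ shows that Case~2 occurs with a given largest $j$ with probability $O(1/w_j)$. Summing over $j$ with $w_j^5>1/\varepsilon$, we find that the total winning probability is $O(\varepsilon^{1/5})$. This is less than $\delta$ for small $\varepsilon$, which proves the Main Lemma.\qed

\subsection{The noise cannot be removed}

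We prove Lemma~\ref{lem:noise}. Condition on the history up to time $s$, and assume that $X_s$ is in the zone. Write $w=w_j$, $\eta=\eta_j$, $g=p_{j,s}$, and $n_t=\sum_{j'}n_{j',t}$. The function $g$ is now fixed, it is supported on $\{|a|\le\eta\}$, and
\begin{equation}\label{eq:g}
\int g|a|^2\,d\nu\le w^2,\qquad \int g\ip av^2\,d\nu\le\eta|v|^2 .
\end{equation}
Let $Z_t$ be the compensated sum of $ga$ over $(s,t]$. For every linear map $T$,
\begin{equation}\label{eq:moments}
\E|TZ_t|^2\le\int g|Ta|^2d\nu,\qquad
\E|TZ_t|^4\le10\Bigl(\int g|Ta|^2d\nu\Bigr)^2+2\int g|Ta|^4d\nu .
\end{equation}
The second bound follows from the first by applying
$|z+y|^4-|z|^4-4|z|^2\ip zy\le10|z|^2|y|^2+2|y|^4$ to each jump.

The next claim says that $Z_t$ is almost orthogonal to the drift of every box. It is the only place where we use the form of the rules. Its proof is a bracketing argument of the kind familiar from empirical processes. Let $\Omega'=\{|a|>\eta_{j+1}\}$, and for a box $A$ put $v_A=\int_{A\cap\Omega'}a\,d\nu$ and $n_A=\int_{A\cap\Omega'}|a|^2d\nu$.

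\begin{claim}\label{clm:box}
Let $U_t=\sup_A|\ip{Z_t}{v_A}|/\sqrt{n_A}$, over all boxes, with $0/0=0$. Then $\E U_t^2=O(w^{-23})$.
\end{claim}
\begin{proof}
For a set $S$ of offers define
\[
q_S(z)=\int_{S\cap\Omega'}\frac{\ip za^2}{|a|^2}\,d\nu,\qquad
\mu(S)=\int g(\omega)\,q_S(a(\omega))\,\nu(d\omega).
\]
Then $q_S(z)\le w|z|^2$ by~\eqref{eq:frame}, and $\mu$ is a measure of total mass at most $w^3$.

Let $N=w^{52}$. For each feature, cut the real line at $N$ quantiles of $\mu$. Call the set of offers whose feature lies in one of the resulting open intervals a \emph{slab}. Each slab has $\mu$-mass at most $w^3/N$, and these masses sum to at most $rw^3$. A \emph{grid box} is a box whose sides are unions of cut points and such open intervals. There are at most $(2N+1)^{2r}$ grid boxes. Every box $A$ contains a grid box $A'$ such that $A\setminus A'$ is covered by $2r$ slabs. The Cauchy--Schwarz inequality on $A\setminus A'$ gives
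\[
U_t^2\le2\sum_{\text{grid boxes }A'}\frac{\ip{Z_t}{v_{A'}}^2}{n_{A'}}
+4r\Bigl(\sum_{\text{slabs }S}q_S(Z_t)^2\Bigr)^{1/2}.
\]
By \eqref{eq:mean}, \eqref{eq:g}, and \eqref{eq:moments}, each term of the first sum has expectation at most $\eta w$. That sum therefore contributes $O(w^{1-96r})$. Since $q_S$ is a positive semidefinite quadratic form, \eqref{eq:moments} also gives
\[
\E\,q_S(Z_t)^2\le\mu(S)\bigl(10w^3/N+2w\eta^2\bigr).
\]
So the sum over slabs has expectation $O(w^{-46})$, and the claim follows.
\end{proof}

Now let $Y_t$ be $\hat X_s$, plus the sum of $a$ over the offers accepted in $(s,t]$, minus $\sum_{j'>j}P_{j'}(s,t)$. Let $\zeta$ be the minimum of $1$ and $\inf\{t:|Y_t|>4\}$. Then $|Y_\zeta|\le10$. On $\mathcal B$ we have $|Y_t-\hat X_t|\le2w^{-40}$ throughout $[s,t_1]$, and hence $t_1\le\zeta$.

The drift of $Y$ is $b_t+b_t'$, where $b_t$ comes from the classes $j'\le j$ and $b_t'$ from the heavy classes $j'>j$. By \eqref{eq:mean} and~\eqref{eq:heavy}, $|b_t|^2\le wn_t$ and $|b_t'|\le w^{-20}n_t$. Before time $\zeta$, the drift of $|Y|^2$ is thus at least
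$n_t-8\sqrt{wn_t}-8w^{-20}n_t\ge n_t/4-32w$. It follows that
\begin{equation}\label{eq:total}
\E\int_s^\zeta n_t\,dt=O(w).
\end{equation}

Let $M$ be the compensated sum of $\ip Za+g\ip aY+g|a|^2$ over $(s,\zeta]$. On $\mathcal B$, the product rule for $\ip{Z_t}{Y_t}$ gives
\begin{equation}\label{eq:product}
Q_j(s,t_1)=\ip{Z_{t_1}}{Y_{t_1}}-M_{t_1}-\int_s^{t_1}\ip{Z_t}{b_t}\,dt-\int_s^{t_1}\ip{Z_t}{b_t'}\,dt .
\end{equation}
One of the four terms on the right must have absolute value at least $w^{-4}/4$. We bound them in turn.

\emph{First term.} As $\hat X_{t_1}$ is a multiple of $e$ of length less than $1$, this term is at most
\[
\sup_t|\ip{Z_t}{e/|e|}|+2w^{-40}\sup_t|Z_t|
\]
in absolute value. By~\eqref{eq:g}, the expectation of this bound is $O(\sqrt\eta+w^{-39})=O(w^{-11})$.

\emph{Second term.} From \eqref{eq:g} and \eqref{eq:moments} we get $\E\ip{Z_t}v^4\le12\eta|v|^2\int g\ip av^2d\nu$. Substituting $v=a(\omega')$, integrating over $\omega'$, and using~\eqref{eq:frame} gives
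$\E\int\ip{Z_t}a^4|a|^{-2}d\nu=O(\eta w^2)$. Moreover,
\[
\ip Za^2\le\sqrt\eta\,|a|^2+\frac{\ip Za^4}{\sqrt\eta\,|a|^2}.
\]
Together with~\eqref{eq:total}, this shows that the summand $\ip Za$ contributes $O(\sqrt\eta\,w^2)$ to $\E M_\zeta^2$. By~\eqref{eq:g}, the other two summands contribute $O(\eta+\eta^2w^2)$. Hence $\E\sup_t|M_t|=O(\eta^{1/4}w)=O(w^{-11})$.

\emph{Third term.} The rule $p_t$ is a mixture of boxes, so $|\ip{Z_t}{b_t}|\le U_t\sqrt{n_t}$ by Jensen's inequality. Claim~\ref{clm:box}, \eqref{eq:total}, and the Cauchy--Schwarz inequality give $\E\int_s^\zeta|\ip{Z_t}{b_t}|\,dt=O(w^{-11})$.

\emph{Fourth term.} Its absolute value is at most $w^{-20}\sup_t|Z_t|\int_s^\zeta n_t\,dt$. Both random factors have expectation $O(w)$, so the square root of this bound has expectation $O(w^{-9})$.

By Markov's inequality, each of the four bounds reaches $w^{-4}/4$ with probability $O(w^{-7})$. This proves Lemma~\ref{lem:noise} and completes the proof of Theorem~\ref{thm:game}.\qed

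\section{Application to Greedy Routing in Small-World Graphs}\label{sec:routing}

\subsection{Greedy routing on a grid}

We work in $\Z^D$ with target $0$. A \emph{link} of a node $x$ has an \emph{offset} $a\in\Z^D$ and a real \emph{priority}, and it leads to $x+a$. The links of a node form a random list. The lists of different nodes are independent and identically distributed. A list is the concatenation of independent \emph{bundles} $B_0,\dots,B_q$, each of which is an arbitrarily distributed, possibly empty list of at most $h$ links. The bundle $B_0$ always contains the $2D$ \emph{local} links, whose offsets are $\pm e_1,\dots,\pm e_D$. The expected number of other links is at most $k$, where $k\ge1$.

At $x$, greedy routing follows the link that minimizes $\md{x+a}$. Ties are decided by priority, and then by position in the list. We say that this link \emph{wins} at $x$. Priorities can express any fixed order on the offsets, as well as uniformly random tie-breaking. The model includes $k$ independent contacts with arbitrary distributions, and also the independent inclusion of each offset from a finite set with its own probability.

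\begin{theorem}\label{thm:greedy}
Fix $D\ge1$ and $h$. Let the source be uniformly distributed on $n\ge2$ consecutive nodes of any axis-parallel line in $\Z^D$. Then the expected greedy routing time is $\Omega(F(n,k))$, with a constant that depends only on $D$ and $h$.
\end{theorem}

\begin{remark}
The theorem covers a uniformly random source on the torus of side length $n$. Represent nodes and offsets in $[-n/2,n/2]^D$. Replace each link of offset $a$, within its bundle, by $3^D$ links of the same priority with offsets $a+nz$, $z\in\{-1,0,1\}^D$. Greedy routing in $\Z^D$ then projects to greedy routing on the torus, and $h$ and $k$ grow by constant factors.
\end{remark}

\begin{remark}
The bound is attained on the torus by $k$ independent contacts from Kleinberg's distribution, by the usual argument~\cite{Kle}. For $b\ge2$, one contact divides the distance to the target by at least $b$ with probability $\Omega(b^{-D}/\log n)$. For $b=\max\{2,(k/\log n)^{1/D}\}$, some contact does so with probability $\Omega(\min\{1,k/\log n\})$. As $O(1+\log n/\log b)$ such steps suffice, the expected routing time is $O(F(n,k))$ for every pair.
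\end{remark}

We begin the proof with some simplifications. By passing to a subsegment we may assume $n=2^L$. Let the source be $s+ue_1$, with $u$ uniform in $\{0,\dots,n-1\}$. Links more than twice as long as the largest source norm are never used. We delete them, so that only finitely many offsets occur. We add a link of offset $0$ to $B_0$, so that the message stays at the target once it arrives. From now on constants depend on $D$ and $h$.

No node is visited twice before arrival. We may therefore draw a fresh list in each step and use it for all $n$ sources simultaneously. Let $I_t$ be the largest dyadic subinterval of $\{0,\dots,n-1\}$ that contains $u$ and whose members have all chosen the same links in steps $1,\dots,t$. Its size is $2^{\ell_t}$, and we call $\ell_t$ the \emph{level}. The \emph{history} at time $t$ consists of the first $t$ lists and $I_t$. Given the history, $u$ is uniform in $I_t$.

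The level starts at $L$ and never increases. If $T$ is the routing time, then $\ell_{T+1}=0$, because only a message at the target chooses offset $0$. Let $T_\ell$ be the expected number of times $t$ with $\ell_t=\ell$. Then
\[
\bar T:=\sum_{\ell\ge1}T_\ell\le\E T+1\le3\,\E T .
\]
So it suffices to bound $\bar T$ from below. We show that few levels are skipped, and then that most levels take long to cross.

\subsection{Few levels are skipped}

\begin{lemma}\label{lem:skip}
There is a set $G\subseteq\{1,\dots,L\}$ with $|G|\ge3L/4$ such that, for every integer $g\ge1$, the expected number of $i\in G$ for which the level never visits $[i,i+g]$ is at most
\[
9\cdot2^{-g}L+1400\cdot2^{-g/2}\,k\bar T/L .
\]
\end{lemma}
\begin{proof}
Call the numbers $-a_1$, for the offsets $a$ in a list, its \emph{kinks}. Let $K_i$ be the number of dyadic intervals of length $2^i$ that contain a kink, and let $N_i=\E K_i$. This sequence is nonincreasing and at most $k+3$. Telescoping gives
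\[
\sum_{i\ge1}\sum_{\ell>i}2^{(i-\ell)/2}(N_i-N_\ell)\le(k+3)\sum_{j\ge1}j2^{-j/2}\le36k .
\]
Let $G$ consist of those $i\le L$ whose inner sum is at most $144k/L$. Then $|G|\ge3L/4$.

Consider a step taken at level $\ell>i$. The positions of the sources in $I_t$ form a segment of $2^\ell$ nodes, which consists of $2^{\ell-i}$ blocks of $2^i$ nodes. A set of nodes \emph{splits} if the winning link is not constant on it. The first coordinates of the segment meet at most two dyadic intervals of length $2^\ell$. With $\Delta=K_i-K_\ell$, these contain at most $2+\Delta$ dyadic intervals of length $2^i$ with a kink. So at most $4+2\Delta$ blocks contain a kink, and the other blocks form at most $5+2\Delta$ runs.

On a run, every function $\md{x+a}$ is linear with slope $\pm1$, so the winner changes at most once. Hence at most $9+4\Delta$ blocks split, and none does unless the segment splits. The level drops below $i$ exactly if the block of $u$ splits. Each level is left at most once, so the probability that $[i,i+g]$ is never visited is at most
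\[
\sum_{\ell>i+g}2^{i-\ell}\bigl(9+4(N_i-N_\ell)T_\ell\bigr).
\]
For $i\in G$ this is at most $9\cdot2^{-g}+576(k/L)\sum_{\ell>i+g}2^{(i-\ell)/2}T_\ell$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Simulation of routing by a selection game}

\begin{lemma}\label{lem:slow}
Let $g=2D+30$. There is a constant $C_1$ such that, for every integer $\tau\ge1$, all but at most $C_1k\tau$ integers $i\ge1$ have the following property. Given any history with $i+g\le\ell_t\le i+2g$, the probability that $\ell_{t+\tau}<i$ is at most $1/2$.
\end{lemma}

Let $\sigma,\sigma'$ range over $\{-1,1\}^D$. A \emph{form} is a function $f(x)=\ip{\sigma-\sigma'}x$ with $\sigma_1\ne\sigma_1'$. There are at most $4^D$ forms, and each has $f(e_1)=\pm2$. For a bundle $B$, let $W(B)$ be the set of all numbers $\ip\sigma a$ and $\ip\sigma a-\ip{\sigma'}b$, where $a,b$ are offsets in $B$. Define measures on $\R$ by
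\[
\kappa_j(S)=\E|W(B_j)\cap S|,\qquad \kappa=\sum_j\kappa_j .
\]
Since bundles have bounded size, $\kappa$ has mass $O(k)$.

Put $\theta=4^{-D-2}$. For given $i$, call $z\in\R$ \emph{popular} if $\kappa([z-2^{i+2},z+2^{i+2}])\ge\theta/\tau$. The number $0$ is popular. In any interval of length $2^{i+2}$, the unpopular points have total mass less than $\theta/\tau$. A node $x$ is \emph{$f$-critical} if $|f(x)+z+z'|\le2^{i+1}$ for some popular $z,z'$.

\begin{claim}\label{clm:critical}
If $x$ is not $f$-critical for any form $f$, then the probability that different links win at $x-2^ie_1$ and $x+2^ie_1$ is at most $5\cdot4^D\theta/\tau$.
\end{claim}
\begin{proof}
Suppose the winners differ, and let $a,b$ be their offsets. On the real segment between the two nodes, $\md{y+a}-\md{y+b}$ is piecewise linear, nonpositive at one end, and nonnegative at the other. It is not zero at both ends, as ties are broken in the same way there. So it vanishes somewhere on a closed piece of nonzero slope. The signs $\sigma,\sigma'$ of $y+a$ and $y+b$ on this piece define a form $f$ with
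\[
|f(x)+z+z'|\le2^{i+1},\qquad z=\ip\sigma a,\quad z'=-\ip{\sigma'}b .
\]
Fix $\sigma,\sigma'$. If the winners are in the same bundle $B_j$, then $z+z'\in W(B_j)$ is unpopular and lies in a fixed interval of length $2^{i+2}$. This has probability at most $\theta/\tau$.

Now let the bundles differ. One of $z,z'$ is unpopular, say $z$. If the first winner is in $B_j$, then the second is the link $\beta_j$ that is best at $x+2^ie_1$ among those outside $B_j$. Thus $z$ lies in a set $S(\beta_j)$ consisting of the unpopular points of an interval of length $2^{i+2}$. As $\beta_j$ is independent of $B_j$, this case has probability at most $\E\sum_j\kappa_j(S(\beta_j))$, where we omit $j$ if $\beta_j$ does not exist. For a fixed list, $\beta_j$ takes at most two values as $j$ varies. So the sum is at most $2\theta/\tau$. The case of unpopular $z'$ is symmetric. Finally we sum over $\sigma,\sigma'$.
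\end{proof}

\begin{claim}\label{clm:simulate}
For each form $f$ there is a selection game with $O(1)$ features and mass $O(k\tau)$, not depending on $i$, with the following property. If greedy routing from $x$ visits an $f$-critical node within $\tau$ steps with probability more than $\theta$, then $f(x)$ is $(i+4,\theta^3/8)$-winning.
\end{claim}
\begin{proof}
There are two kinds of offers. An offer of the first kind is a triple $(j,B,\alpha)$, where $B$ is an outcome of $B_j$ and $\alpha$ is a link in $B$. Its value is $f(a)$, where $a$ is the offset of $\alpha$. We measure triples by the law of $B_j$, with counting measure on $j$ and $\alpha$. An offer of the second kind is a real number, measured by $\kappa$, and is its own value. The total mass is $O(k)$.

The features are the kind and the value and, for a triple, the following numbers: $j$, the length of $B$, the position and priority of $\alpha$, and all $\ip\sigma a$; and for each position in $B$, holding a link of offset $b$, all $\ip\sigma a-\ip{\sigma'}b$ and the difference of the two priorities. Undefined features are $0$.

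By independence of the bundles, the winner at a node $y$ has a density $p_y$ with respect to the measure on triples. Namely, $p_y(j,B,\alpha)$ is the probability that $\alpha$ wins at $y$ when the $j$th bundle of a fresh list is replaced by $B$. Fix this fresh list. Then $\alpha$ wins if and only if it beats the other links of $B$ and the best link outside the $j$th bundle. The latter link is the same for all but one $j$. Since $\md{y+a}=\max_\sigma\ip\sigma{y+a}$, the outcome is determined by $O(1)$ comparisons of features with constants. So the winning triples form a disjoint union of $r'=O(1)$ boxes, some possibly empty. Consequently $p_y/r'$ is a rule.

Let $\nu$ be $4r'\tau$ times the above measure. The player keeps track of a node $y$, initially $x$, and uses the rule $p_y/r'$. Then $y$ performs greedy routing at the ticks of an independent Poisson clock of rate $4\tau$, and the token is at $f(y)$. With probability at least $1/2$ there are $\tau$ ticks by time $1/2$. So with probability more than $\theta/2$ an $f$-critical node is reached by then.

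Let $z,z'$ be popular numbers witnessing this. The player now waits for an offer of the second kind within $2^{i+2}$ of $z$, and then for one within $2^{i+2}$ of $z'$. Each wait has rate at least $4\theta$ and ends within time $1/4$ with probability at least $\theta/2$. The token is then in $[-2^{i+4},2^{i+4}]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Apply Theorem~\ref{thm:game} to each game of Claim~\ref{clm:simulate}, with $\delta=\theta^3/8$ and $\Lambda=4^g$. Exclude the $O(k\tau)$ values of $i$ for which $i+4$ is exceptional in one of them. Fix a history as in the lemma.

On the positions of the sources in $I_t$, a form takes values spaced $2$ apart, with range at most $2^{i+2g+1}$. At most $60\cdot2^{i+4}+1\le2^{i+10}$ of these values are $(i+4,\delta)$-winning. This is a fraction at most $2^{10-g}\le\theta$ of them. By Claim~\ref{clm:simulate}, the message visits a critical node within $\tau$ steps with probability at most $2\cdot4^D\theta$.

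For any two offsets, $\md{y+a}-\md{y+b}$ is monotone in $y_1$. So on a line parallel to $e_1$, each link wins on an interval. If the level drops below $i$ in a step from $x$, then the winners at $x\pm2^ie_1$ must therefore differ. By Claim~\ref{clm:critical}, this happens at a noncritical node within $\tau$ steps with probability at most $5\cdot4^D\theta$. The total is at most $7/16$.
\end{proof}

\subsection{Adding up the levels}

We now prove Theorem~\ref{thm:greedy}. We may assume $C_1\ge2D+30$.

\emph{Case 1: $k\le L/(8C_1)$.} Let $g=2D+30$ and $\tau=\lfloor L/(8C_1k)\rfloor$. We may assume $\bar T\le L^2/k$, so the bound in Lemma~\ref{lem:skip} is at most $L/16$. At least $3L/4-g-L/8\ge L/2$ integers $i\ge1$ satisfy $i+g\in G$ and have the property in Lemma~\ref{lem:slow}. In expectation, the level visits $[i+g,i+2g]$ for at least $L/4$ of them. After the first such visit, it stays in $[i,i+2g]$ for $\tau$ steps with probability at least $1/2$. Each level belongs to at most $2g+1$ of these intervals. Thus $(2g+1)\bar T\ge\tau L/8$, and $\bar T=\Omega(L^2/k)$.

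\emph{Case 2: $k>L/(8C_1)$.} Here $F(n,k)=O(L)$, so we may assume $\bar T\le L$. For $g=30+\lceil2\log(1+k/L)\rceil$, the bound in Lemma~\ref{lem:skip} is again at most $L/16$. So in expectation at least $L/2$ of the intervals $[i,i+g]$ with $i\in G$ are visited, and $(g+1)\bar T\ge L/2$. Together with $\bar T\ge1$, this gives $\bar T=\Omega(F(n,k))$.\qed

\section{Isotropic Links and Decentralized Algorithms}\label{sec:iso}

In this section each node of $\Z^D$ has its local links and an arbitrary random list of further links, of expected length at most $k$, where $k\ge1$. Lists of different nodes are independent. We assume only that the expected number of links from $x$ to $y$ is a function of $\md{x-y}$.

A \emph{decentralized algorithm} inspects the lists of nodes one at a time. It starts at the source, and every later node must be a contact of some node inspected before. It finishes when it sees a link to the target. The number of inspected nodes is a lower bound on the routing time in Kleinberg's model.

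\begin{theorem}\label{thm:iso}
Fix $D\ge2$. For every source $s$ with $\md s\ge2$, every decentralized algorithm inspects $\Omega(F(\md s,k))$ nodes in expectation.
\end{theorem}
\begin{proof}
Let $L=\log\md s$. Let $\lambda(\rho)$ be the expected number of links of length $\rho\ge1$ at a node, local links included. We use the weights of~\cite{DRWW},
\[
w(z)=\sum_\rho\lambda(\rho)\,2^{-|z-\log\rho|/2}.
\]
They satisfy $\int w(z)\,dz=O(k)$ and $w(z)\le2^{y/2}w(z-y)$ for $y\ge0$. For a suitable constant $C$, the set $G=\{z\in[0,L]:w(z)\le Ck/L\}$ has measure at least $L/2$.

Let $R=2^z$ be the smallest norm of the source and the contacts seen so far. We take the measure of $G\cap[0,z]$ as a potential. It starts at $L/2$ or more and ends at $0$. It suffices to show that one inspection lowers it by $O(\log(1+k/L))$ in expectation.

A Manhattan sphere of radius $\rho$ has $\Omega(\rho^{D-1})$ nodes, at most two of them on any axis-parallel line. So the fraction of it that lies in a ball of radius $R'\ge1$ is at most $\min\{1,O((R'/\rho)^{D-1})\}=O(R'/\rho)$.

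A newly inspected node has norm at least $R$. Let $Y$ be the resulting decrease of $z$. A link of length $\rho<R/2$ lowers $z$ by at most $2\rho/R$. Applying the sphere estimate to the longer links, we obtain
\[
\E\min\{Y,1\}=O(w(z)),\qquad \Pr(Y>y)=O(2^{-y}w(z))\quad(1\le y\le z).
\]
The expected loss of potential is $\int_0^z1_G(z-y)\Pr(Y>y)\,dy$. If $z-y\in G$, then $w(z)\le2^{y/2}Ck/L$. Hence the loss is at most
\[
\min\{1,O(k/L)\}+\int_1^\infty\min\{1,O(2^{-y/2}k/L)\}\,dy=O(\log(1+k/L)).\qedhere
\]
\end{proof}

\section{Conclusion}

For independent translation-invariant contacts and tie-breaking that ignores the target, the optimal greedy routing time on the torus is $\Theta(F(n,k))$ in every fixed dimension and for every degree. Under isotropy and for $D\ge2$, neither dependent contacts nor a different decentralized algorithm can improve on this.

Without isotropy, the examples in the appendix show that Theorem~\ref{thm:greedy} needs its assumptions on ties and on bundles. They use specially placed segments of sources, in dimensions $3$ and $14$. We have not decided whether these assumptions are also needed in the plane, or for a source that is uniform on the whole torus.

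\appendix
\section{Two Examples}

Throughout the appendix, $n=2^L$ is large.

\begin{proposition}
Let $D=3$ and $k=1$. If tie-breaking may depend on the position relative to the target, then there are a link distribution and a segment of $n$ sources with expected greedy routing time $O(\log n\log\log n)$.
\end{proposition}
\begin{proof}
Let $M=100n$, and take the sources $(M+u,10M,0)$ with $0\le u<n$. The long range offset is uniform among the $2L+3$ vectors
\begin{gather*}
p_j=(2^j-1,-2^j,0),\qquad q_j=(2^j-1,2^j,0)\qquad(0\le j<L),\\
b=(-1,-7M,7M),\qquad c=(0,-4M,-15M),\qquad d=(-M-n,8M,M).
\end{gather*}
Write $\lfloor(n-u)/2\rfloor=\sum_{j\in J}2^j$. The message takes each $p_j$ with $j\in J$ once, in any order, then $b$, then $c$, then each $q_j$ with $j\in J$ once, then $b$, and finally $d$. While waiting it takes the local step $-e_1$.

During the first $n$ steps and before $d$ is taken, the message is within distance $M/10$ of $M(1,10,0)$, $M(1,3,7)$, $M(1,-1,-8)$, and $M(1,-8,-1)$ in turn. The only long range links that strictly beat the local step are $c$ near the second point and $d$ near the fourth. All other prescribed moves tie with the local step. So this route is greedy.

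By the coupon collector bound, the time $t$ at which $d$ is taken has expectation $O(L\log L)$. The remaining distance is then at most $t+1$. The event $t>n$ has probability $O(L\log L/n)$, and on it we continue greedily in any way, using $O(n)$ steps. Our tie-breaking uses the history, but by induction on the distance an optimal tie-breaking rule needs only the current position and list.
\end{proof}

\begin{proposition}\label{prop:dependent}
Let $D=14$, and allow arbitrary dependence among the links of a node. For every $\varepsilon>0$ there are arbitrarily large $n$, a list distribution with $k\le6$, and a segment of $n$ sources such that the expected greedy routing time is at most $\varepsilon\log^2n$, however ties are broken.
\end{proposition}

We first show that a player who is not restricted to boxes can control many more scales. The gadget in the proof follows the use of Hadamard matrices by H{\aa}stad~\cite{Has} and by Alon and Vu~\cite{AV}. Constants are absolute unless marked with a subscript.

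\begin{claim}\label{clm:automaton}
For every integer $B\ge1$ there are an integer $\tau$ and a distribution $\pi$ on finitely many offers with the following properties, where $H=B\tau$. All values lie in $2^{-H}\Z\cap[-2^H,2^H]$. For each $0\le j<H$ and each sign, a finite automaton reading independent samples from $\pi$ accepts $O_B(1)$ of them, with sum in $\pm[0.9,1.5]\cdot2^j$. It changes state only when it accepts. The number $Z$ of samples it reads satisfies $\E e^{cZ/\tau}\le2$ for a constant $c>0$.
\end{claim}
\begin{proof}
Identify $\{0,\dots,2^t-1\}$ with $\mathbb F_2^t$, and let $|v|$ be the number of ones in $v$. Put $M_0=1$, $M_v=2^{|v|+1}M_{v-1}$, and $g_z=2^{-t}\sum_v(-1)^{z\cdot v}M_v$. If $W$ is spanned by $d$ unit vectors at positions where $v$ has ones, then
\[
\sum_{z\in W^\perp}(-1)^{z\cdot v}g_z=2^{-d}\sum_{v'\in v+W}M_{v'}\in[1,4/3]\cdot2^{-d}M_v .
\]
The numbers $2^{-d}M_v$ with $0\le d\le|v|$ are the first $2^t(1+t/2)$ powers of two. We call the family $(g_z)$ a gadget of order $t$.

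Let $t_1=1$ and $t_{b+1}=B^22^{t_b}$. Let $\tau\ge B(t_B+4)$ be a common multiple of the numbers $2^{t_b}(1+t_b/2)$, $b\le B$. Cover the $b$th \emph{band} of scales $[(b-1)\tau,b\tau)$ by scaled gadgets of order $t_b$. Their members, taken with both signs, form an indexed family $G_b$ of at most $4\tau/t_b$ numbers of absolute value at most $2^{b\tau-1}$. With probability $1/3$ each, an offer is
\begin{enumerate}
\item a tuple of independent uniform elements of $G_1,\dots,G_B$, valued at their sum;
\item a uniform element of $G_b$, for a uniform $b$;
\item a uniform number $\pm2^j$, with $j$ among the lowest $t_B+4$ scales of some band.
\end{enumerate}

For the scales in item~3, the automaton waits for a single offer of probability at least $1/(6\tau)$. For any other scale $j$ in band $b$, it collects tuples whose $b$th components are the at most $2^{t_b}$ required gadget members. The probability that this takes more than $y\tau$ samples, for an integer $y$, is at most $(2e^{-y/12})^{t_b}$. The components from lower bands contribute at most $2^j/16$ in absolute value. The at most $B2^{t_b}$ components from higher bands are cancelled one by one, using item~2. The waiting times for this are geometric, with total mean at most $B2^{t_b}\cdot12B\tau/t_{b+1}=12\tau$. These bounds give the required exponential moment.
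\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dependent}]
We make greedy routing run these automata. Fix $B$, let $L$ be a large multiple of $H$, and put $U=4n$. The first coordinate holds the \emph{data}, initially in $[0,n)$. The second holds \emph{fuel}. The others form three \emph{registers} of four coordinates each.

A register with range $\{0,\dots,Q\}$ stores $v$ as $4U(v,Q-v,0,0)$ or as $4U(0,0,v,Q-v)$. The update $v\to v'$ subtracts an encoding of $v$ and adds the encoding of $v'$ on the other pair of coordinates. A decrement adds $4U(-1,1)$ to one pair, and requires a positive value stored in that pair. Such an operation preserves the norm of the register if it fits the contents, and otherwise raises it by at least $8U$.

An \emph{instruction} of rank $\rho\in\{1,2,3\}$ performs at most one operation on each register, subtracts $\rho U$ from the fuel, and changes the data by at most $n$. It is represented by one link for each choice of encodings. Every node has an idle instruction of rank $1$, which only uses fuel. While the fuel is at least $3U$, greedy routing executes a fitting instruction of highest rank. A pair of instructions of equal rank that add $+1$ and $-1$ to the data can thus be used to test its sign.

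The program runs through the scales $j=L-1,\dots,H$. At each scale it twice tests the sign of the data and adds a number of the opposite sign and of absolute value in $[0.9,1.5]\cdot2^j$. This reduces a bound of $3\cdot2^j$ on the absolute value of the data to $3\cdot2^{j-1}$, up to an accumulated error of $1$ per test. In the end the data is $O_B(L)$.

The registers are a counter holding $i=\lfloor j/H\rfloor$, an inbox holding an offer or nothing, and a control register holding the remaining state of the program. The last two have $O_B(1)$ values. There are $O_B(1)$ control instructions of rank $2$, which test the sign, read and empty the inbox, advance the program, and decrement the counter. A final control instruction of rank $3$ fits only at the end of the program. It subtracts the known contents of all registers and adds their total norm to the fuel.

With probability $L^{-1/2}$, a node has all control instructions. In a disjoint event of the same probability, it draws an offer $\omega$ from $\pi$ and has the following instructions:
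\begin{itemize}
\item for each $1\le i<L/H$, independently with probability $H/\sqrt L$, an instruction of rank $2$ that requires counter value $i$ and an empty inbox, stores $\omega$ in the inbox, and adds $2^{iH}\val(\omega)$ to the data;
\item for each control state that does not accept $\omega$, an instruction of rank $3$ that requires and retains this state.
\end{itemize}
The instructions of rank $3$ block exactly the unwanted offers. The expected number of long range links is at most $5+o(1)$.

A waiting automaton receives a sample with probability $H/L$ per step. By Claim~\ref{clm:automaton}, the number $Z'$ of steps that one run spends waiting for samples satisfies $\E e^{c'BZ'/L}\le2$, given the past, for a constant $c'>0$. There are at most $2L$ runs. In addition, $O_B(L)$ control instructions are executed, each after a geometric wait of mean $\sqrt L$. So for large $L$, with probability at least $1-4^{-L}$, the program ends within some number $T_0=O(L^2/B)$ of steps.

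Start with fuel $3U(T_0+1)$. If the program ends in time, then the idle instruction removes the remaining fuel, and local steps remove the data, in $O(T_0)+O_B(L)$ further steps. Otherwise the routing time is at most the norm of the source, which is $O(2^LL^2)$. The expected routing time is therefore $O(L^2/B)$ for large $L$, and $B$ was arbitrary.
\end{proof}

\end{document}
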